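\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\PK}{\mathcal{P}_K}
\newcommand{\PL}{\mathcal{P}_L}
\newcommand{\Lx}{L^\times}
\newcommand{\Weil}{\mathcal{W}}
\newcommand{\Lpack}{\mathcal{L}}
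\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Rectifiers for unramified tori]{Rectifiers for unramified tori: a direct proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adrian and Roe that an unramified
anisotropic maximal torus in a semisimple $p$-adic group has a weak rectifier,
unique up to equivalence. The cover of the torus that carries the rectifier is a
direct product, and the rectifier can be read off from the second factor.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $K$ and a connected reductive $K$-group $G$. Explicit forms
of the local Langlands correspondence pass from a parameter to a character of an
elliptic torus $T$, and from there to a packet of supercuspidal representations.
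The character that a parameter supplies most naturally has to be corrected. For
$\GL_n$ the correction is the rectifier of Bushnell and Henniart \cite{BH}. For
other groups, Gross' theory of groups of type L supplies a character of the
coinvariants $T(L)_\Gamma$, where $L$ is the splitting field of $T$ and
$\Gamma=\Gal(L/K)$. Adrian and Roe \cite{AR} defined rectifiers in this setting,
relative to the correspondences of DeBacker--Reeder \cite{DR} and Reeder
\cite{Re}. Their main result \cite[Thm.~8.4]{AR} asserts that a weak rectifier
exists and is unique up to equivalence when $G$ is semisimple and $T$ is
unramified.

The case $G=\PGL_2$ shows how our proof goes. Here $L/K$ is unramified quadratic
and $T(L)_\Gamma=\Lx/\Nm(\Lx)$. Separating units from powers of a uniformizer gives
\[
\Lx/\Nm(\Lx)=\OL^\times/\OK^\times\times\ZZ/2\ZZ=T(K)\times\ZZ/2\ZZ .
\]
On the first factor, the character attached to a parameter $\varphi$ is already
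the desired one. On the second it is given by $\varphi(\Fr)^2$, which equals $-1$
for every $\varphi$, because $\varphi(\Fr)$ is an antidiagonal matrix in
$\SL_2(\CC)$. The rectifier cancels this sign.

In this paper we make the same computation for every semisimple group, and obtain
the result of Adrian and Roe as Theorem \ref{thm:main}. Their existence proof
computes Tate cohomology by means of N\'eron models, a theorem of Xarles and Yu's
filtration, and then compares $\varphi$ with an auxiliary parameter built from the
Tits group. We replace these steps by a product decomposition and the identity
$(tg)^n=g^n$. Their uniqueness proof quotes Murnaghan's parametrization of tame
supercuspidal representations \cite{Mu}, which rests on the theory of
Hakim--Murnaghan \cite{HM}. We prove the statement that is needed by a one-page
intertwining argument.

One point of the formulation needs care. The definition in \cite{AR} asks that the
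corrected character descend to $T(K)$. This has to be understood as a condition on
the characters that come from parameters, which are the ones for which it is
verified there. If it is imposed on all characters, the definition cannot be
satisfied even for $\SL_2$; see Remark \ref{rem:reading}.

Several ingredients are borrowed. DeBacker and Reeder split off the lattice part
of an unramified torus in \cite[\S4.3]{DR}, and Kaletha observes that his double
covers of tori split canonically in the unramified case \cite[\S3.1]{Ka26}. That
all lifts of an elliptic Weyl group element behave alike is well known
(cf.~\cite{Za} and \cite[\S6]{AR}). Our intertwining argument follows Kaletha
\cite[Lem.~3.1.1]{Ka14} in depth zero. In positive depth it is the irreducibility
argument of Howe \cite{Ho}, Adler \cite{Ad} and Yu \cite[\S\S8--9]{Yu}, applied to
two tori at once.

The paper is arranged as follows. In \S\ref{sec:tori} we decompose $T(L)_\Gamma$,
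and in \S\ref{sec:typeL} we find the two components of the character attached to a
parameter; this is all that existence requires. In \S\ref{sec:packets} we recall
the $L$-packets, and in \S\ref{sec:same} we decide when two of them coincide. The
main theorem is proved in \S\ref{sec:rectifiers}, and \S\ref{sec:BH} works out the
case of $\PGL_n$.

\section{Notation and Preliminaries}\label{sec:notation}

From now on $G$ is semisimple and $T\subset G$ is an anisotropic (equivalently,
minisotropic) maximal $K$-torus whose splitting field $L$ is unramified of degree
$n$. We write $k$ for the residue field of $K$, $\Weil_K$ for the Weil group and
$I_K$ for inertia. Choose a geometric Frobenius $\Fr\in\Weil_K$, and let $\sigma$
denote its action on unramified extensions, so that $\sigma$ generates $\Gamma$.
Put $\Nm=1+\sigma+\dots+\sigma^{n-1}$. The reciprocity map $\Art:\Weil_L\to\Lx$
turns conjugation by $\Fr$ into $\sigma$. Hence the uniformizer
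$\varpi=\Art(\Fr^n)$ lies in $K$.

Let $X=X_*(T)=X^*(\hat T)$, so that $T(L)=X\otimes\Lx$. Since $T$ is anisotropic,
\begin{equation}\label{eq:aniso}
X^\Gamma=0,\quad\text{and therefore $\Nm$ kills both $X$ and $\hat T$.}
\end{equation}
Set $T(L)_0=X\otimes\OL^\times$ and $T(L)_r=X\otimes(1+\PL^r)$ for integers
$r\ge1$, and let $T(K)_r=T(L)_r^\Gamma$. Let $W=N_G(T)/T$. The group $W(K)$ acts
on $T(K)$ and on $T(L)_\Gamma$. All characters are smooth.

\begin{definition}[{\cite[Defs.~7.1, 8.3]{AR}}]
The \emph{depth} of a character of $T(L)_\Gamma$ is the least $r\ge0$ for which it
kills $T(L)_{r+1}$. Characters of depth zero are also called \emph{tamely
ramified}. A character is \emph{admissible} if its stabilizer in $W(K)$ is
trivial. A character of depth $r$ is \emph{minimal} if already its restriction to
$T(L)_r$ has trivial stabilizer in $W(K)$. We use the same terms for characters of
$T(K)$, with $T(K)_r$ in place of $T(L)_r$.
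\end{definition}

\section{Unramified tori}\label{sec:tori}

\begin{proposition}\label{prop:split}
The norm and the valuation define a $W(K)$-equivariant isomorphism
\[
T(L)_\Gamma\xrightarrow{\ \sim\ }T(K)\times X_\Gamma ,
\]
under which $T(L)_r$ has image $T(K)_r\times\{0\}$ for all $r\ge0$. Moreover
$T(K)=T(K)_0$.
\end{proposition}

\begin{proof}
Since $\varpi\in K$, we have $T(L)=T(L)_0\times(X\otimes\varpi)$ as
$\Gamma$-modules. By \eqref{eq:aniso}, the second factor has no invariants and is
killed by $\Nm$. It remains to check the classical fact that
$\Nm:(T(L)_r)_\Gamma\to T(K)_r$ is bijective.

Let $U_r$ be the $r$th unit group of the completed maximal unramified extension of
$K$, and let $B=X\otimes U_r$. The map $\sigma^n-1$ is onto on $\bar k^\times$ and
on $\bar k$, hence on $U_r$ by successive approximation. As $\sigma^n$ fixes $X$,
it is onto on $B$, with kernel $T(L)_r$. Its commuting factors $\Nm$ and
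$\sigma-1$ are then onto on $B$ as well. So an element of $T(K)_r$ can be written
as $\Nm(b)$, and an element of $T(L)_r$ of norm one as $(\sigma-1)b$, with
$b\in B$. In either case $\sigma^n-1$ kills $b$, so $b\in T(L)_r$.
\end{proof}

Accordingly we write characters of $T(L)_\Gamma$ as pairs $\xi=(\chi,\eta)$, where
$\chi$ is a character of $T(K)$ and $\eta$ is one of $X_\Gamma$. Then $\xi$ has the
same depth as $\chi$, it is minimal exactly when $\chi$ is, and it descends through
the norm to $T(K)$ exactly when $\eta=1$.

\section{Groups of type L}\label{sec:typeL}

As $G$ splits over $L$, we may take ${}^LG=\hat G\rtimes\Gamma$. Identify $\hat T$
with a maximal torus of $\hat G$ in the usual way. The elements of
$\hat G\rtimes\sigma$ that normalize $\hat T$ and act on it as $\sigma$ form a
single $\hat T$-coset $C$. This coset generates an extension $D$ of $\Gamma$ by
$\hat T$, which is a \emph{group of type L} in the sense of Gross. By a
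\emph{parameter} we mean a continuous homomorphism $\varphi:\Weil_K\to D$
compatible with the projections to $\Gamma$. Thus $\varphi(\Weil_L)\subset\hat T$
and $\varphi(\Fr)\in C$.

Gross attaches to $\varphi$ the character of $T(L)$ given by
\begin{equation}\label{eq:gross}
\xi_\varphi(\lambda\otimes\Art(\gamma))=\lambda(\varphi(\gamma))
\qquad(\lambda\in X,\ \gamma\in\Weil_L).
\end{equation}
Conjugating by $\varphi(\Fr)$ shows that $\xi_\varphi$ is $\sigma$-invariant, so it
is a character of $T(L)_\Gamma$. DeBacker--Reeder \cite[\S4.3]{DR} and Reeder
\cite{Re} apply the correspondence for unramified tori to $\varphi|_{I_K}$ and
obtain a character $\chi_\varphi$ of $T(K)=T(K)_0$. It is given by
\begin{equation}\label{eq:dr}
\chi_\varphi\bigl(\Nm(\lambda\otimes\Art(\gamma))\bigr)=\lambda(\varphi(\gamma))
\qquad(\lambda\in X,\ \gamma\in I_K).
\end{equation}

For $g\in C$ and $t\in\hat T$, \eqref{eq:aniso} gives
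\[
(tg)^n=\Nm(t)\,g^n=g^n .
\]
So all elements of $C$ have the same $n$th power $z\in\hat T$. It commutes with
$C$, and therefore $\epsilon(\lambda)=\lambda(z)$ is a character of $X_\Gamma$.

\begin{proposition}\label{prop:param}
For every parameter $\varphi$ we have $\xi_\varphi=(\chi_\varphi,\epsilon)$. Every
character of $T(K)$ is of the form $\chi_\varphi$.
\end{proposition}

\begin{proof}
Taking $\gamma\in I_K$ in \eqref{eq:gross} gives the first component, and taking
$\gamma=\Fr^n$ gives the second. If $\chi$ is a character of $T(K)$, then
$\chi\circ\Nm$ is a $\sigma$-invariant character of $X\otimes\OL^\times$, which is
the same thing as a $\sigma$-equivariant homomorphism $\OL^\times\to\hat T$. Extend
it to $\Weil_K/\ker(\Art)=\OL^\times\rtimes\langle\Fr\rangle$ by sending $\Fr$ to
any element of $C$. The result is a parameter with $\chi_\varphi=\chi$.
\end{proof}

\section{The $L$-packets of DeBacker--Reeder and Reeder}\label{sec:packets}

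Write $G_{x,j}$, $\fg_{x,j}$ and $\fg^*_{x,j}$ for the Moy--Prasad filtrations of
$G(K)$, of its Lie algebra and of the dual. We use two standard properties of the
Moy--Prasad isomorphisms \cite{MP}, \cite[\S1]{Ad}. First, if $j>0$ and
$h\in G_{x,j}$ corresponds to $E\in\fg_{x,j}$ under
$G_{x,j}/G_{x,j+}\cong\fg_{x,j}/\fg_{x,j+}$, then
\begin{equation}\label{eq:Ad}
\Ad^*(h)Z\equiv Z+\ad^*(E)Z \pmod{\fg^*_{x,(i+j)+}}\qquad(Z\in\fg^*_{x,i}).
\end{equation}
Second, fix a character $\psi$ of $K$ that is trivial on $\PK$ but not on $\OK$,
and let $r>0$ and $s=r/2$. For $Y\in\fg^*_{x,-r}$, the isomorphism
$G_{x,s+}/G_{x,r+}\cong\fg_{x,s+}/\fg_{x,r+}$ turns $\psi\circ Y$ into a character
$\psi_{x,Y}$ of $G_{x,s+}$. If $\psi_{x,Y}$ and $\psi_{x',Y'}$ agree on
$G_{x,s+}\cap G_{x',s+}$, then
\begin{equation}\label{eq:cosets}
(Y+\fg^*_{x,-s})\cap(Y'+\fg^*_{x',-s})\neq\emptyset .
\end{equation}
Indeed, computing both isomorphisms in an apartment through $x$ and $x'$ shows
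that $Y-Y'$ maps $\fg_{x,s+}\cap\fg_{x',s+}$ into $\PK$, and the dual of an
intersection of lattices is the sum of their duals.

Now let $\chi$ be a minimal character of $T(K)$ of depth $r$. The apartment of $T$
over $L$ has a unique $\Gamma$-fixed point $x$, which is a vertex of the building
of $G(K)$. The supercuspidal representation $\pi(T,\chi)$ is compactly induced from
an irreducible representation $\kappa_\chi$ of a compact open subgroup $J$, as
follows.

If $r=0$, then $J=G_{x,0}$. We have $G_{x,0}/G_{x,0+}=\mathsf G_x(k)$ for a
connected reductive group $\mathsf G_x$, in which $T$ reduces to a maximal torus
$\mathsf T$ with $\mathsf T(k)=T(K)/T(K)_1$. The representation $\kappa_\chi$ is
inflated from the irreducible cuspidal Deligne--Lusztig representation
$\pm R_{\mathsf T}^{\chi}$ \cite[\S4.4]{DR}.

If $r>0$, then $J=T(K)G_{x,s}$ with $s=r/2$. Write $\fg=\ft\oplus\fm$, where $\fm$
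comes from the root spaces of $T$, and dually $\fg^*=\ft^*\oplus\fm^*$. Choose
$Y\in\ft^*_{-r}$ such that $\psi_{x,Y}$ agrees with $\chi$ on $T(K)\cap G_{x,s+}$.
Then $\kappa_\chi$ is obtained by multiplying $\chi$ with a Heisenberg--Weil
representation that depends only on $\chi|_{T(K)_r}$; see \cite[\S3]{Re},
\cite{Ad} and \cite[\S\S4, 11]{Yu}. We need only three features of this
construction.
\begin{enumerate}
\item[(a)] $G_{x,s+}$ acts by the character $\psi_{x,Y}$, and $T(K)_1$ acts by $\chi$.
\item[(b)] The restriction of $\kappa_\chi$ to $G_{x,s}$ is irreducible.
\item[(c)] If $\alpha$ has depth zero then
$\kappa_{\alpha\chi}\cong\alpha\otimes\kappa_\chi$, with $\alpha$ viewed on $J/G_{x,s}$.
\end{enumerate}

Both constructions commute with conjugation by $G(K)$. A \emph{stable conjugate}
of $(T,\chi)$ is its image under some $g\in G(\bar K)$ for which $\Ad(g):T\to G$ is
defined over $K$. The packet $\Lpack(\chi)$ consists of the classes of the
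$\pi(T',\chi')$, as $(T',\chi')$ runs over the stable conjugates of $(T,\chi)$.
(Adding the stable conjugates in pure inner forms would change nothing below.) The
correspondence of \cite{DR} and \cite{Re} is
\[
\varphi\mapsto\Lpack(\chi_\varphi).
\]
As in \cite{AR}, this formula is what is meant by the local Langlands
correspondence, and it is used for all $\varphi$ with $\xi_\varphi$ minimal.

\section{Characters with the same $L$-packet}\label{sec:same}

\begin{lemma}\label{lem:torus}
Let $\chi$ be minimal of depth $r>0$, and let $Z\in Y+\fg^*_{x,-s}$. Then the
identity component of the stabilizer of $Z$ in $G$ is $G_{x,s}$-conjugate to $T$.
\end{lemma}

\begin{proof}
For a root $a$ put $H_a=da^\vee(1)$. We claim that $Y(H_a)$ has valuation $-r$. Let
$S\subset W(L)$ be the stabilizer of $Y$ modulo $\ft^*(L)_{-r+1}$. It is
$\sigma$-stable, and $S^\sigma=1$ since $\chi$ is minimal. So the map
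$w\mapsto w^{-1}\sigma(w)$ from $S$ to itself is injective, hence onto, and all
elements of $S$ have determinant $1$ on $X$. In particular $S$ does not contain
the reflection in $a$. This reflection sends $Y$ to $Y-Y(H_a)\,da$, and the claim
follows.

In a Chevalley basis over $L$ we have $(\ad^*(E_a)Y)(E_{-a})=-Y(H_a)$. By the
claim, $E\mapsto\ad^*(E)Y$ is therefore a bijection $\fm_{x,j}\to\fm^*_{x,j-r}$ for
every $j$. Suppose that the $\fm^*$-component of $Z$ lies in $\fm^*_{x,j-r}$ with
$j\ge s$, as it does for $j=s$. Write it as $-\ad^*(E)Y$ with $E\in\fm_{x,j}$, and
let $h\in G_{x,j}$ correspond to $E$. By \eqref{eq:Ad}, $\Ad^*(h)Z$ is again in
$Y+\fg^*_{x,-s}$, and its $\fm^*$-component lies in $\fm^*_{x,(j-r)+}$. Repeating
this and passing to the limit, we conjugate $Z$ under $G_{x,s}$ to some
$Z_0\in Y+\ft^*_{-s}$. By the claim, $Z_0(H_a)\ne0$ for all $a$. So the stabilizer
of $Z_0$ contains $T$ and has Lie algebra $\ft$.
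\end{proof}

\begin{proposition}\label{prop:conj}
Let $T'$ be a second unramified anisotropic maximal torus, and let $\chi$ and
$\chi'$ be minimal characters of $T(K)$ and $T'(K)$ of the same depth $r$. If
$\pi(T,\chi)\cong\pi(T',\chi')$, then $(T,\chi)$ and $(T',\chi')$ are
$G(K)$-conjugate.
\end{proposition}

\begin{proof}
By Mackey's formula we may conjugate $(T',\chi')$ so that $\kappa_\chi$ and
$\kappa_{\chi'}$ have a common constituent on $J\cap J'$.

Suppose that $r=0$. Then $G_{x,0}\cap G_{x',0+}$ fixes a nonzero vector of
$\kappa_\chi$. If $x'$ were different from the vertex $x$, the image of this group
in $\mathsf G_x(k)$ would be the unipotent radical of a proper parabolic subgroup,
contradicting cuspidality. So $x=x'$ and $\kappa_\chi\cong\kappa_{\chi'}$.
Deligne--Lusztig characters of nonconjugate pairs are orthogonal
\cite[Thm.~6.8]{DL}, so after conjugating by $G_{x,0}$ the two pairs have the same
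reduction. Unramified maximal tori with the same reduction at $x$ are conjugate
under $G_{x,0+}$ \cite[Lem.~2.2.2]{De}. This group acts trivially on
$\mathsf G_x(k)$, so the conjugation also matches $\chi$ with $\chi'$.

Suppose that $r>0$. By (a) and \eqref{eq:cosets}, the cosets $Y+\fg^*_{x,-s}$ and
$Y'+\fg^*_{x',-s}$ have an element in common. Lemma \ref{lem:torus} then gives
$h\in J$ and $h'\in J'$ with $hTh^{-1}=h'T'h'^{-1}$. Conjugating the two pairs by
$h$ and $h'$ respectively changes neither $J$ and $J'$ nor the classes of
$\kappa_\chi$ and $\kappa_{\chi'}$. So we may assume that $T=T'$, and then $J=J'$
and $\kappa_\chi\cong\kappa_{\chi'}$. By (a), $\alpha=\chi'/\chi$ has depth zero,
and by (c) there is an isomorphism $\kappa_\chi\to\alpha\otimes\kappa_\chi$. It
commutes with $G_{x,s}$, so it is a scalar by (b). Hence $\alpha=1$.
\end{proof}

\begin{corollary}\label{cor:packets}
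Let $\chi$ and $\chi'$ be minimal characters of $T(K)$ of the same depth. Then
$\Lpack(\chi)=\Lpack(\chi')$ if and only if $\chi'\in W(K)\cdot\chi$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:conj}, the packets agree exactly when $(T,\chi)$ and
$(T,\chi')$ are stably conjugate. The stable conjugations from $T$ to itself are
given by the elements of $W(K)$.
\end{proof}

Following \cite[Def.~7.2]{AR}, let $Q_T$ consist of the depth zero characters
$\alpha$ of $T(K)$ such that each admissible $\chi$ of depth zero satisfies
$\alpha^{-1}\chi\in W(K)\cdot\chi$. Since orbits are finite, this says that
multiplication by $\alpha$ maps each $W(K)$-orbit of such characters onto itself.
In particular $Q_T$ is a group.

\section{Rectifiers for semisimple groups}\label{sec:rectifiers}

\begin{definition}[{\cite[Defs.~8.1, 8.3]{AR}}]\label{def:rectifier}
A \emph{weak rectifier} for $T$ assigns a character $\mu_\xi$ of $T(L)_\Gamma$ to
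every minimal character $\xi$ of $T(L)_\Gamma$, subject to three conditions.
\begin{enumerate}
\item Each $\mu_\xi$ is tamely ramified.
\item If $\xi=\xi_\varphi$ for a parameter $\varphi$, then $\xi\mu_\xi$ descends to
an admissible character of $T(K)$, and $\Lpack(\xi\mu_\xi)$ is the packet
$\Lpack(\chi_\varphi)$ that corresponds to $\varphi$.
\item $\mu_{\xi_1}=\mu_{\xi_2}$ whenever $\xi_1^{-1}\xi_2$ is tamely ramified.
\end{enumerate}
Two weak rectifiers are \emph{equivalent} if they agree in positive depth and
differ by one fixed element of $Q_T$ in depth zero.
\end{definition}

An admissible character of $T(K)$ that is a tame twist of a minimal one is again
minimal, of the same depth. So $\Lpack(\xi\mu_\xi)$ is defined in (2), and
Corollary \ref{cor:packets} applies to it.

\begin{theorem}\label{thm:main}
Let $G$ be semisimple and let $T$ be an unramified anisotropic maximal torus. Then
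$T$ has a weak rectifier, and any two are equivalent. Explicitly, the weak
rectifiers are the functions
\[
\mu_\xi=\begin{cases}
(\alpha,\epsilon^{-1})&\text{if $\xi$ has depth zero,}\\
(1,\epsilon^{-1})&\text{if $\xi$ has positive depth,}
\end{cases}
\]
with $\alpha\in Q_T$.
\end{theorem}

\begin{proof}
Since $Q_T$ is a group, it suffices to prove the explicit statement.

We begin with existence. The displayed functions satisfy (1) and (3). By
Proposition \ref{prop:param},
\[
\xi_\varphi\cdot(1,\epsilon^{-1})=(\chi_\varphi,1),
\]
and $\chi_\varphi$ is minimal when $\xi_\varphi$ is. This gives (2) for $\alpha=1$.
Any other $\alpha\in Q_T$ only moves $\chi_\varphi$ within its $W(K)$-orbit, so (2)
still holds.

For uniqueness, let $\mu$ be a weak rectifier and let $(\chi,\eta)$ be minimal of
depth $r$. By (3) we have $\mu_{(\chi,\eta)}=\mu_{(\chi,\epsilon)}$, and by
Proposition \ref{prop:param} the character $(\chi,\epsilon)$ comes from a
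parameter. Conditions (1) and (2) and Corollary \ref{cor:packets} now give
\[
\mu_{(\chi,\eta)}=(\alpha_\chi,\epsilon^{-1}),\qquad \alpha_\chi\chi=w(\chi),
\]
for some $\alpha_\chi$ of depth zero and some $w\in W(K)$. If $r>0$, then $w$ fixes
$\chi|_{T(K)_r}$, so $w=1$ and $\alpha_\chi=1$. For $r=0$, condition (3) says that
all the $\alpha_\chi$ equal a single character $\alpha$ (take $\alpha=1$ if there
is no such $\chi$). Multiplication by $\alpha$ preserves every orbit of admissible
depth zero characters, so $\alpha\in Q_T$.
\end{proof}

\begin{remark}\label{rem:reading}\leavevmode
\begin{enumerate}
\item The wording of \cite[Def.~8.1]{AR} does not explicitly restrict the descent
condition to characters of the form $\xi_\varphi$. Without some restriction it
contradicts (3). For $G=\SL_2$ we have $X_\Gamma=\ZZ/2\ZZ$, with a nontrivial
character $\eta$. Let $\chi$ have depth zero and order $\#k+1$. Then $(\chi,1)$ and
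$(\chi,\eta)$ are minimal and differ by a tame character, but no single twist makes
both of them descend.
\item There are two other natural ways to remove this conflict. One can define
$\mu_\xi$ only for $\xi=\xi_\varphi$, and then the theorem and its proof are
unchanged. Or one can require descent for all minimal $\xi$ and impose the equality
in (3) only on $T(L)_0$. Then the same proof applies, with $\eta^{-1}$ in place of
$\epsilon^{-1}$ in the formula for $\mu_{(\chi,\eta)}$.
\item The rectifier constructed in \cite{AR} is $\xi_{\varphi_0}^{-1}$, where
$\varphi_0$ is the unramified parameter given by a Tits lift. By Proposition
\ref{prop:param} it is our constant rectifier $(1,\epsilon^{-1})$.
\end{enumerate}
\end{remark}

\section{Comparison with Bushnell--Henniart}\label{sec:BH}

Let $G=\PGL_n$ and $T(K)=\Lx/K^\times$. The first coordinate of
$T(L)=(\Lx)^n/\Lx$ gives a surjection $\Lx\to T(L)_\Gamma$. An element of $C$ is
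given by a monomial matrix in $\SL_n(\CC)$ whose permutation is an $n$-cycle. Its
$n$th power is the scalar equal to the product of its nonzero entries, so
$z=(-1)^{n-1}$. Thus $(1,\epsilon^{-1})$ pulls back to the unramified character of
$\Lx$ with $\varpi\mapsto(-1)^{n-1}$. This is the depth zero rectifier of
\cite[Prop.~21]{BH}, in accordance with \cite[Thm.~9.5]{AR}.

\end{document}
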